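\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{^{\mathrm c}}
\newcommand{\ovr}[1]{\overline{#1}}
\newcommand{\cost}[1]{\lVert #1\rVert}
\newcommand{\df}[1]{\emph{#1}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[THE GILMAN--SHAPIRO THEOREM]
{On the Gilman--Shapiro theorem for nested stack automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gilman and Shapiro that
deterministic nested stack automata with limited erasing solve the word
problem only for virtually free groups. The proof needs neither their
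hypothesis of accessibility nor Stallings' theorem.
\end{abstract}

\maketitle

\section{Introduction.}

\noindent
A machine which recognizes the closed paths in the Cayley graph of a
group constrains the geometry of that graph, and the geometry in turn
constrains the group. All groups in this paper are finitely generated,
and the \df{word problem} of a group is the set of words in the
generators which represent the identity. Muller and Schupp~\cite{MS},
with a final step supplied by Dunwoody~\cite{D2}, showed that the word
problem is accepted by a pushdown automaton exactly when the group is
\df{virtually free}, that is, has a free subgroup of finite index. Gilman
and Shapiro~\cite{GS} reached the same conclusion for a class of the
nested stack automata of Aho~\cite{A}, assuming that the group is
accessible. We give a shorter proof, in which that assumption plays no
part.

\begin{theorem}\label{main}
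If a deterministic nested stack automaton with limited erasing accepts
the word problem of $G$ by final state and empty stack, then $G$ is
virtually free.
\end{theorem}

For unrestricted nested stack automata the corresponding question is
open, even for $\mathbb Z^2$; see~\cite{Y} for a recent account. The link
between the machine and the group is the following condition
from~\cite{GS}. We write $B_r$ for the ball of radius $r$ about $1$ in a
fixed Cayley graph of $G$.

\begin{definition}\label{narrowdef}
$G$ is \df{narrow} if there is an integer $i$ with the following
property. For each $r$ and all but finitely many $g\in G$, some set of at
most $i$ vertices meets every path from $gB_r$ to $B_r$.
\end{definition}

\begin{theorem}\label{narrowthm}
Every narrow group is virtually free.
\end{theorem}

Gilman and Shapiro prove Theorem~\ref{narrowthm} for accessible groups
and leave the general case open. Their argument has three parts. By
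Stallings' theorem~\cite{St} and induction, an accessible group which is
not virtually free has a one--ended subgroup. One--ended groups are not
narrow. Finally, narrowness is a quasi--isometry invariant and hence
passes to subgroups. We replace all three parts by a single argument in
the given Cayley graph. The small cuts which cannot be broken into
cheaper ones are the edges of a tree, and a count shows that narrowness
makes the vertex stabilizers of this tree finite. The proof quotes only
the two standard facts about trees stated in Section~\ref{prelim}.

Several of the ingredients are known. The deduction of narrowness from
the machine, in Sections~\ref{languages} and~\ref{mainproof}, is a
condensed form of the argument in~\cite[\S\S4 and 7]{GS}.
Lemma~\ref{finite} and its proof are due to Thomassen and
Woess~\cite[Proposition~4.1]{TW}. Lemma~\ref{nested} is a version of a
theorem of Dicks and Dunwoody~\cite[II.2.20]{DD}. The idea of comparing
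cuts lexicographically by counts of increasing range is
Bergman's~\cite{B}, developed by Dicks~\cite{Di}; for other ways of
breaking ties see~\cite{K} and~\cite[Theorem~3.20]{I}. The closest work
in overall plan is that of Diekert and Wei\ss~\cite{DW}, who prove the
Muller--Schupp theorem without Stallings' theorem by building a tree from
a Cayley graph of finite treewidth. Our contribution is a brief form of
the nesting argument, together with the count in Lemma~\ref{count} which
applies it directly to narrow groups. Theorem~\ref{narrowthm} is akin to
the characterizations of virtually free groups by thin ends~\cite{W} and
by treewidth~\cite{KL}, but we have not seen it stated.

Background on groups acting on trees may be found in~\cite{DD}
and~\cite{Se}.

\section{Preliminaries.}\label{prelim}

\noindent
Let $\Si$ be a finite alphabet of generators for $G$, closed under formal
inverses. The word $w$ represents $\ovr w\in G$, and $\e$ is the empty
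word. The Cayley graph $\Ga$ is the simple graph on $G$ in which $g$ is
joined to $g\ovr a$ whenever $a\in\Si$ and $\ovr a\ne1$. It is connected,
its valence is at most $|\Si|$, and $G$ acts on it by left translation.

If $X$ is a set of vertices in a connected graph, $X\co$ denotes its
complement and $\de X$ the set of edges from $X$ to $X\co$. We call $X$ a
\df{cut} if $\de X$ is finite and nonempty, and a \df{$k$--cut} if
moreover $|\de X|\le k$. A cut is \df{tight} if $X$ and $X\co$ both span
connected subgraphs.

\begin{lemma}\label{finite}
Let $x,y$ be vertices of a connected graph. Only finitely many tight
$k$--cuts contain $x$ but not $y$.
\end{lemma}

\begin{proof}
Use induction on $k$; there are no $0$--cuts. Fix a path from $x$ to $y$.
If $X$ is one of the cuts in question, $\de X$ contains one of the
finitely many edges of this path. Delete that edge. If the graph becomes
disconnected, $X$ is the component of $x$. Otherwise $X$ is a tight
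$(k-1)$--cut of the connected graph which remains.
\end{proof}

Every cut of $\Ga$ has a translate which contains $1$ and omits a
neighbor of $1$. Hence the tight $k$--cuts of $\Ga$ fall into finitely
many $G$--orbits. Also the stabilizer of a cut $X$ is finite, because it
acts freely on the finite nonempty set of endpoints of $\de X$.

The \df{corners} of two sets $X,Y$ are $X\cap Y$, $X\co\cap Y\co$,
$X\cap Y\co$ and $X\co\cap Y$. The first two are \df{opposite}, as are
the last two. If some corner is empty, $X$ and $Y$ are \df{nested}.

\begin{theorem}[{\cite[Theorem 2.1]{D1}}]\label{tree}
Let $\E$ be a nonempty $G$--invariant family of proper nonempty subsets
of $G$, closed under complementation. Suppose that any two members are
nested and have only finitely many members between them under inclusion.
Then $\E$ is the set of directed edges of a tree on which $G$ acts. The
reverse of $X$ is $X\co$, and $X\supseteq Y$ if and only if some path
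without backtracking has first edge $X$ and last edge $Y$.
\end{theorem}

\noindent
This is an elementary fact about partial orders. Distinct edges $X$ and
$Y$ are given the same source when $Y$ is maximal among the members of
$\E$ properly contained in $X\co$.

\begin{theorem}[{\cite{KPS}, \cite[II.2.6]{Se}}]\label{kps}
A group which acts on a tree with finite vertex stabilizers and finitely
many orbits of edges is virtually free.
\end{theorem}

\noindent
Inversions may be allowed here, since subdividing the edges removes them
and keeps the stabilizers finite.

\section{Machines.}

\noindent
We use the model of~\cite[\S3]{GS}. A \df{memory tree} $T$ is a finite
rooted tree with labeled edges, together with a depth--first ordering
$v_0,\dots,v_m$ of its vertices and a pointer to some vertex on the path
from the root $v_0$ to $v_m$. Its \df{size} is $|T|=m$, and the memory is
\df{empty} if $m=0$. A \df{memory operation} does one of the following.
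\begin{itemize}
\item It leaves $T$ as it is.
\item It shifts the pointer from a vertex to its parent, or to its last
child.
\item It attaches a new leaf $v_{m+1}$ at the pointer, by an edge with a
prescribed label, and shifts the pointer to that leaf.
\item It \df{erases} the vertex at the pointer, which must be a leaf
other than $v_0$, and shifts the pointer to the parent.
\end{itemize}
Operations of the second and fourth kinds also test the label of the edge
entering the vertex at the pointer (taken to be $\e$ at the root), and
are undefined if the test fails. Since the pointer lies on the path from
$v_0$ to $v_m$, the only vertex which can be erased is $v_m$.

\begin{definition}
A \df{nested stack automaton} over $\Si$ has a finite set of states, an
initial state, a set of final states, and finitely many \df{moves}. Each
move passes from one given state to another, performs a memory operation,
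and reads either a letter of $\Si$ or $\e$. A \df{configuration} is a
pair $(q,T)$ consisting of a state and a memory tree. A \df{run} is a
finite sequence of moves applied in turn to a configuration. A
\df{computation} is a run from the initial state and empty memory. It is
\df{successful} if it ends in a final state with empty memory, and then
the word it reads is \df{accepted}.
\end{definition}

\begin{definition}
The automaton is \df{deterministic} if, for each configuration and each
$a\in\Si$, at most one applicable move reads $a$ or $\e$. It has
\df{limited erasing} if there is a bound $K$ on the number of erasures in
a run which reads $\e$.
\end{definition}

For $n\le|T|$ let $T[n]$ be the memory tree spanned by $v_0,\dots,v_n$,
with the pointer at $v_n$. The next lemma contains all we need to know
about runs.

\begin{lemma}\label{runs}
For a deterministic automaton with limited erasing the following hold.
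\begin{enumerate}
\item A run which reads at most $r$ letters makes fewer than
$(r+1)(K+1)$ erasures.
\item For each word $u$, at most one computation reads $u$ and does not
end with an $\e$--move.
\item If a run starts with memory $T$ and $|T|\ge n$, then the first
move, if any, which brings the size below $n$ is applied to the memory
$T[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The run consists of at most $r$ moves which read letters and at most
$r+1$ blocks of $\e$--moves.

(2) While part of $u$ is unread, the configuration and the next letter
determine the next move. When all of $u$ has been read, the computation
must stop.

(3) Before this move $v_0,\dots,v_n$ and the edges between them have not
been disturbed. The move is an erasure from a tree of size $n$, so the
pointer is at $v_n$.
\end{proof}

\section{Group languages.}\label{languages}

\noindent
Suppose that an automaton as in Lemma~\ref{runs} accepts the word problem
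of $G$. Call a configuration \df{useful} if it occurs in a successful
computation.

\begin{lemma}\label{value}
\begin{enumerate}
\item There is a map $\phi$ from useful configurations to $G$ such that
$\phi(c)=\ovr u$ whenever a computation reads $u$ and ends at $c$.
\item For each word $u$ there is a useful configuration $c_u$ with
$\phi(c_u)=\ovr u$ such that every successful computation on a word $uz$
begins with a computation which reads $u$ and ends at $c_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a run from $c$ to a final state with empty memory, and let it
read $z$. If a computation reads $u$ and ends at $c$, then $uz$ is
accepted. Thus $\ovr u=\ovr z\inv$, whatever $u$ may be.

(2) Some word $uz$ is accepted, because $\ovr u$ has an inverse. Stop a
successful computation on $uz$ as soon as it has read $u$. By
Lemma~\ref{runs}(2) the result depends only on $u$; let $c_u$ be its last
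configuration.
\end{proof}

\section{Proof of Theorem~\ref{narrowthm}}

\noindent
Let $G$ be narrow. We may suppose it is infinite. Put $k=i|\Si|$, with
$i$ as in Definition~\ref{narrowdef}. For each $r$ and all but finitely
many $g$,
\begin{equation}\label{sep}
\text{there is a $k$--cut $X$ with $B_r\subseteq X$ and
$gB_r\subseteq X\co$.}
\end{equation}
Indeed, we may assume that the two balls are disjoint. Delete all edges
incident to the separating set, and let $X$ consist of the vertices which
can still be reached from $B_r$.

The tight $k$--cuts form finitely many orbits, so there is a number $L$
such that for each tight $k$--cut $X$ the endpoints of $\de X$ lie within
distance $L$ of one another. For any cut $X$ let $\de_LX$ be the set of
unordered pairs of vertices, one in $X$ and one in $X\co$, at distance at
most $L$. The \df{cost} of $X$ is
\[
\cost X=(|\de X|,\,|\de_LX|)\in\mathbb Z^2 .
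\]
Costs are added coordinatewise and compared lexicographically. In
particular a cut cheaper than a $k$--cut is again a $k$--cut. Each pair
in $\de_LX$ lies within $L$ of an endpoint of $\de X$, so the $k$--cuts
have only finitely many different costs.

Call a $k$--cut $X$ \df{irreducible} if neither $X$ nor $X\co$ is the
union of two cuts cheaper than $X$. The set $\E$ of irreducible $k$--cuts
is $G$--invariant and closed under complementation. It is nonempty, as it
contains the cheapest $k$--cuts.

\begin{lemma}\label{nested}
The members of $\E$ are tight, and any two are nested.
\end{lemma}

\begin{proof}
Let $X\in\E$. If $X$ or $X\co$ fell into two nonempty parts $X_1,X_2$
with no edge between them, then $\de X$ would be the disjoint union of
the nonempty sets $\de X_1$ and $\de X_2$, and both parts would be
cheaper than $X$. So $X$ is tight.

Suppose $X,Y\in\E$ are not nested. Then all four corners are cuts.
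Sorting pairs of vertices according to the corners in which they lie
gives
\[
\cost X+\cost Y=\cost{X\cap Y}+\cost{X\co\cap Y\co}+2(e,p),
\]
where $e$ counts the edges, and $p$ the pairs at distance at most $L$,
which join $X\cap Y\co$ to $X\co\cap Y$. Each of $Y$ and $Y\co$ is
connected and meets both $X$ and $X\co$, so each contains an edge of
$\de X$. Thus every corner contains an endpoint of $\de X$, and $p>0$ by
the choice of $L$. The same reasoning applies with $Y\co$ in place of
$Y$. Hence
\begin{equation}\label{strict}
\cost P+\cost Q<\cost X+\cost Y
\quad\text{for any opposite corners $P,Q$.}
\end{equation}

Say $\cost X\le\cost Y$. Since $Y$ is irreducible, there are corners
$P\subseteq Y$ and $Q\subseteq Y\co$ each of cost at least $\cost Y$.
By~\eqref{strict} they are not opposite, so $P\cup Q$ is one of $X$ and
$X\co$. Since $X$ is irreducible, the other contains a corner of cost at
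least $\cost X$. That corner is opposite to $P$ or to $Q$,
contradicting~\eqref{strict}.
\end{proof}

\begin{lemma}\label{count}
Let $H$ be a subgroup of $G$, and put
$\mu(X)=\min\{|H\cap X|,|H\cap X\co|\}$. If $\mu$ has a finite bound on
$\E$, then $H$ is finite.
\end{lemma}

\begin{proof}
We have $\mu(X\co)=\mu(X)$ and $\mu(X_1\cup X_2)\le\mu(X_1)+\mu(X_2)$. So
if $\mu\le M$ on $\E$, induction on $j$ gives $\mu\le 2^jM$ on the
$k$--cuts of the $j$th smallest cost. There are finitely many costs, and
therefore $\mu$ is bounded on all $k$--cuts.

If $H$ were infinite, then for every $r$ we could take $g\in H$
in~\eqref{sep}. The resulting cut $X$ contains $H\cap B_r$, and $X\co$
contains $g(H\cap B_r)\subseteq H$. Thus $\mu(X)\ge|H\cap B_r|$, which
tends to infinity with $r$.
\end{proof}

We can now finish the proof. Given $X\subseteq Y$ in $\E$, choose
$x\in X$ and $y\notin Y$. Every set between $X$ and $Y$ contains $x$ but
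not $y$, so by Lemmas~\ref{finite} and~\ref{nested} the family $\E$
satisfies the hypotheses of Theorem~\ref{tree}. We obtain a tree on which
$G$ acts, with finitely many orbits of edges because the edges are tight
$k$--cuts.

Let $H$ be the stabilizer of a vertex $v$, and let $X$ be an edge with
source $v$. After translating $v$ and $X$ we may assume $1\in X$. Let $M$
be the order of the stabilizer of $X$. Distinct edges $Z,Z'$ with source
$v$ are disjoint subsets of $G$, since $Z\co,Z'$ is a path without
backtracking. Each $h\in H$ belongs to $hX$, which is one of these edges.
Hence for every edge $Z$ with source $v$ the set
\[
H\cap Z=\{h\in H\mid hX=Z\}
\]
has at most $M$ elements. For any $Y\in\E$, either $Y$ or $Y\co$ points
away from $v$ and so is contained in such a $Z$. Thus $\mu\le M$ on $\E$,
and $H$ is finite by Lemma~\ref{count}. By Theorem~\ref{kps}, $G$ is
virtually free. \qed

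\begin{remark}
A reader who grants Stallings' theorem and wants only the accessible case
may replace everything after the proof of~\eqref{sep} by this paragraph.
Let $H$ be an infinite subgroup with a finite symmetric generating set
$\Delta$. For each $r$ take $g\in H$ in~\eqref{sep}, and choose the cut
$X_r$ there with $|\de X_r|$ least. It is tight, for otherwise a
component containing neither ball could be moved to the other side. As
$H$ meets both sides, some $H$--translate of $X_r$ contains $1$ and omits
an element of $\Delta$. By Lemma~\ref{finite} a single cut $X$ arises in
this way for infinitely many $r$. Then $H\cap X$ and $H\cap X\co$ are
infinite, and only finitely many edges of the Cayley graph of $H$ join
them. So $H$ has more than one end, and by~\cite{St} it splits over a
finite subgroup. The factors of such a splitting are finitely generated,
and if they are virtually free, so is $H$~\cite{KPS}. Accessibility means
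that chains of such splittings starting from $G$ have bounded length, and
induction on the bound completes the proof.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

\noindent
In view of Theorem~\ref{narrowthm} we need only verify
Definition~\ref{narrowdef}. We do so with $i$ equal to the number of
states. Fix $r$ and put $n=(r+1)(K+1)$. The automaton uses finitely many
labels, so only finitely many useful configurations have memory of size
less than $2n$. Let $g$ be any element of $G$ other than their images
under $\phi$. Choose a word $u$ representing $g$, and write $c_u=(q,T)$.
Then $|T|\ge2n$. We claim that
\[
S=\{\phi(p,T[n])\mid \text{$p$ is a state and $(p,T[n])$ is useful}\},
\]
which has at most $i$ elements, meets every path from $gB_r$ to $B_r$.

Let such a path go from $x$ to $y$ with label $w$. Choose words $s,t$ of
length at most $r$ with $g\ovr s=x$ and $y\ovr t=1$. Then $uswt$ is
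accepted. By Lemma~\ref{value}(2) a successful computation on this word
reads $u$, arrives at $c_u$, and continues with three runs reading $s$,
$w$ and $t$. By Lemma~\ref{runs}(1) the first and third of these each
make fewer than $n$ erasures. So the size of the memory exceeds $n$
throughout the first run. It is less than $n$ at the start of the third,
since that run ends with empty memory.

The first move after $c_u$ which brings the size below $n$ therefore
belongs to the middle run. By Lemma~\ref{runs}(3) it is applied to a
configuration $(p,T[n])$. The input read before this move is $usw'$ for
some prefix $w'$ of $w$. Hence the vertex $x\ovr{w'}$ of our path equals
$\phi(p,T[n])$ and lies in $S$. \qed

\begin{thebibliography}{99}

\bibitem{A} A. V. Aho, Nested stack automata, J. Assoc.\ Comput.\ Mach.\
{\bf 16} (1969), 383--406.

\bibitem{B} G. M. Bergman, On groups acting on locally finite graphs,
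Ann.\ of Math.\ {\bf 88} (1968), 335--340.

\bibitem{Di} W. Dicks, An improved proof of the Almost Stability Theorem,
arXiv:1811.00913 (2018).

\bibitem{DD} W. Dicks and M. J. Dunwoody, {\em Groups Acting on Graphs},
Cambridge University Press, 1989.

\bibitem{DW} V. Diekert and A. Wei\ss, Context--free groups and their
structure trees, Internat.\ J. Algebra Comput.\ {\bf 23} (2013),
611--642.

\bibitem{D1} M. J. Dunwoody, Accessibility and groups of cohomological
dimension one, Proc.\ London Math.\ Soc.\ (3) {\bf 38} (1979), 193--215.

\bibitem{D2} M. J. Dunwoody, The accessibility of finitely presented
groups, Invent.\ Math.\ {\bf 81} (1985), 449--457.

\bibitem{GS} R. Gilman and M. Shapiro, On groups whose word problem is
solved by a nested stack automaton, arXiv:math/9812028 (1998).

\bibitem{I} H. Ishikura, Tracks on planar complexes and soficity,
arXiv:2606.08279 (2026).

\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar, Finite and
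infinite cyclic extensions of free groups, J. Austral.\ Math.\ Soc.\
{\bf 16} (1973), 458--466.

\bibitem{K} B. Kr\"on, Cutting up graphs revisited -- a short proof of
Stallings' structure theorem, Groups Complex.\ Cryptol.\ {\bf 2} (2010),
213--221.

\bibitem{KL} D. Kuske and M. Lohrey, Logical aspects of Cayley--graphs:
the group case, Ann.\ Pure Appl.\ Logic {\bf 131} (2005), 263--286.

\bibitem{MS} D. E. Muller and P. E. Schupp, Groups, the theory of ends,
and context--free languages, J. Comput.\ System Sci.\ {\bf 26} (1983),
295--310.

\bibitem{Se} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem{St} J. R. Stallings, {\em Group Theory and Three--Dimensional
Manifolds}, Yale University Press, 1971.

\bibitem{TW} C. Thomassen and W. Woess, Vertex--transitive graphs and
accessibility, J. Combin.\ Theory Ser.\ B {\bf 58} (1993), 248--268.

\bibitem{W} W. Woess, Graphs and groups with tree--like properties,
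J. Combin.\ Theory Ser.\ B {\bf 47} (1989), 361--371.

\bibitem{Y} T. Yuyama, On the Kanazawa--Salvati conjecture,
arXiv:2609.13871 (2026).

\end{thebibliography}

\end{document}
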